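\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Presenting Direct Powers]{Presenting Direct Powers by Splitting the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bridson's theorem on the number of generators and relators needed for the direct powers of a finitely presented group. The main step is a single estimate: if $H_1(G,\Z)=H_2(G,\Z)=0$ and $G$ has a presentation with $l$ relators, then on any generating set of size $k$ the group $G^n$ has a presentation with at most $k^2\lceil\log_2 n\rceil+l+k$ relators. The relators are obtained directly, with no induction on $n$ and no change of generators.
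\end{abstract}

\maketitle

\section{Introduction}

The usual way to present the direct power $G^n$ of a group $G=\<X\mid R\>$ is to take $n$ copies of the given presentation and make them commute in pairs. This costs $n|X|$ generators and $n|R|+\binom n2|X|^2$ relators. Bridson \cite{B} discovered that far fewer relators suffice when $G$ is perfect. The purpose of this note is to explain the saving by a direct argument.

We write $d(\G)$ for the least size of a generating set of $\G$, and $\rho(\G)$ for the least number of relators in a finite presentation of $\G$. Homology has integer coefficients, and $G$ is \emph{super-perfect} if $H_1G=H_2G=0$. Throughout, $n\ge 2$, and implied constants depend only on $G$. The following is the main theorem of \cite{B}. The estimates for $d(G^n)$ in it are due to Wiegold and Wilson \cite{WW}, building on work of Hall \cite{hall} and Wiegold.

\begin{theorem}[Bridson]\label{t:main}
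For a finitely presented group $G$, the following estimates hold.
\begin{enumerate}
\item $d(G^n)=\Theta(n)$ and $\rho(G^n)=\Theta(n^2)$ when $G$ is not perfect.
\item $d(G^n)=O(\log n)$ and $\rho(G^n)=\Theta(n)$ when $G$ is perfect but not super-perfect.
\item $d(G^n)=O(\log n)$ and $\rho(G^n)=O((\log n)^3)$ when $G$ is super-perfect.
\item $d(G^n)=\Theta(\log n)$ and $c_0\log n\le\rho(G^n)\le c_1(\log n)^3$, for some $c_0,c_1>0$, when $G$ is super-perfect and maps onto a non-trivial finite group.
\item $d(G^n)\le d(G)+1$ for every $n$, and $\rho(G^n)=O(\log n)$, when $G$ is super-perfect and some $g\in G$ has infinite order in all non-trivial quotients of $G$.
\end{enumerate}
In each case there is one presentation of $G^n$ that meets both upper bounds.
\end{theorem}

The proof in \cite{B} uses an explicit presentation of the universal central extension to present $G\times G$, and then doubles repeatedly, shrinking the generating set by Tietze moves along the way. The relators are counted by two recursions, one for (3) and one for (5). General exponents are reached by killing a factor of $G^{2^m}$, and (2) is deduced by passing to the universal central extension. We replace all of these steps by one construction, which works for any $n$ and any generating set.

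\begin{theorem}\label{t:count}
Let $G$ be a perfect group that has a finite presentation with $l$ relators, and let $Z$ be a generating set of $G^n$ with $k$ elements. Then $G^n$ has a presentation on $Z$ in which the number of relators is at most
\begin{enumerate}
\item[(a)] $k^2\lceil\log_2 n\rceil+l+k$, if $H_2G=0$;
\item[(b)] $k^2\lceil\log_2 n\rceil+nl+k$, in general.
\end{enumerate}
\end{theorem}

The three terms in (a) are the three steps of the proof. It takes $k^2$ relators to cut a $k$-generator group into two commuting halves, and $\lceil\log_2n\rceil$ cuts separate $n$ factors from one another. A further $l$ relators provide a diagonal copy of $G$. The cuts split this copy into $n$ commuting copies at no extra cost, and the last $k$ relators say that these copies generate.

Two ingredients come from \cite{B}. Binary labels for the factors are used there to find generators (Proposition 2.6; see also \cite{Bbin}), and the relators of $G$ are imposed only on the diagonal in the presentation of $G\times G$ (Proposition 2.3). What is different here is that all the cuts are made in the same group at once. They are combined by Lemma \ref{l:refine}, a variant of the classical fact that direct decompositions of a perfect group have a common refinement. We also prove the estimates for $d(G^n)$, so the proof of Theorem \ref{t:main} assumes only textbook facts about commutators and low-dimensional homology.

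One motivation for \cite{B} was the Relation Gap Problem, which has since been resolved by other means \cite{BBMN}. We do not address Bridson's question of whether $\rho(G^n)$ can decrease as $n$ increases, and we do not lower the exponent $3$ in Theorem \ref{t:main}.

\section{Proofs}

Recall that if $A,B,C$ are normal subgroups of a group, then $[A,B]$ is normal, $[A,B]\le A\cap B$, and $[AB,C]=[A,C][B,C]$. Iterated commutators $[A_1,\dots,A_s]$ are left-normed, with $[A_1]=A_1$. We need two standard facts.

\smallskip
\noindent\textbf{(A)} \emph{If a homomorphism $p:H\to G$ maps each of the normal subgroups $K_1,\dots,K_s$ of $H$ onto the perfect group $G$, then it maps $\bigcap_iK_i$ onto $G$.}

Indeed, the intersection contains $[K_1,\dots,K_s]$, whose image is $[G,\dots,G]=G$. This argument is familiar from the study of subdirect products; cf.\ \cite{BM}.

\smallskip
\noindent\textbf{(B)} \emph{If $G$ is super-perfect and $\mu:E\to\G$ is a homomorphism with central kernel, then every homomorphism $G\to\mu(E)$ lifts to $E$.}

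Indeed, the pull-back is a central extension of $G$ by $C=\ker\mu$. Such extensions are classified by $H^2(G,C)\cong{\rm Hom}(H_2G,C)\oplus{\rm Ext}(H_1G,C)=0$, so it splits; see \cite[IV.3]{brown}.

\begin{lemma}\label{l:refine}
Suppose that, for each $i=1,\dots,m$, the group $\G$ is generated by two subgroups $A_i^0,A_i^1$ with $[A_i^0,A_i^1]=1$. For $v\in\{0,1\}^m$ put
$$N_v=A_1^{v_1}\cap\dots\cap A_m^{v_m}.$$
Then multiplication defines a homomorphism $\mu$ from the direct product of the $N_v$ to $\G$. Its kernel is central, and its image contains every perfect subgroup of $\G$.
\end{lemma}

\begin{proof}
If $u\ne v$ then $u_i\ne v_i$ for some $i$, so $[N_u,N_v]=1$. Thus $\mu$ is a homomorphism. If $(a_v)\in\ker\mu$, then each $a_v=\prod_{u\ne v}a_u^{-1}$ centralises $N_v$, so the kernel is central. Finally, the $A_i^\e$ are normal in $\G=A_i^0A_i^1$, so for a perfect subgroup $P$ we have
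$$P=[P,\dots,P]\le[A_1^0A_1^1,\dots,A_m^0A_m^1]=\prod_v\,[A_1^{v_1},\dots,A_m^{v_m}],$$
and the term indexed by $v$ lies in $N_v$.
\end{proof}

From now on $m=\lceil\log_2n\rceil$, and the factors of $G^n$ are labelled by a set $V\subseteq\{0,1\}^m$ of size $n$. We write $p_v:G^n\to G$ for the projections and $\Delta:G\to G^n$ for the diagonal map.

\begin{proof}[Proof of Theorem \ref{t:count}]
Let $G=\<X\mid R\>$ with $|R|=l$, let $F$ be the free group on $Z$, and let $\pi:F\to G^n$ be the natural surjection. We impose relations on $F$ in three steps, always writing $\G$ for the quotient reached so far. Every relation will hold in $G^n$, so $\pi$ descends to $\G$. We begin with (a).

\smallskip
\emph{Step 1: cut, using $mk^2$ relations.} For $z\in Z$ and $1\le i\le m$, choose $z_i^0\in F$ whose image agrees with $\pi(z)$ in the coordinates with $v_i=0$ and is trivial in the others. Define $z_i^1\in F$ by $z=z_i^0z_i^1$. Then $\pi(z_i^\e)$ is supported on the coordinates with $v_i=\e$, so we may impose the relations
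$$[y_i^0,z_i^1]=1\qquad(y,z\in Z,\ 1\le i\le m).$$
From this point on, Lemma \ref{l:refine} applies to the subgroups $A_i^\e=\<z_i^\e: z\in Z\>$ of $\G$, and by considering supports we see that
\begin{equation}\label{e:support}
p_u\pi(N_v)=1\qquad(u\in V,\ v\in\{0,1\}^m,\ u\ne v).
\end{equation}

\smallskip
\emph{Step 2: lift the diagonal, using $l$ relations.} For $x\in X$ choose $\hat x\in F$ with $\pi(\hat x)=\Delta(x)$, and impose the relations $R$ on the elements $\hat x$. Then $x\mapsto\hat x$ defines a homomorphism $\delta:G\to\G$ with $\pi\delta=\Delta$. Its image is perfect, so by Lemma \ref{l:refine} and (B) it lifts through $\mu$. In other words, there are homomorphisms $\delta_v:G\to N_v$, for $v\in\{0,1\}^m$, with $\delta(g)=\prod_v\delta_v(g)$. Applying $p_u\pi$ and using \eqref{e:support} gives
\begin{equation}\label{e:copies}
p_u\pi\delta_u={\rm id}_G\qquad(u\in V).
\end{equation}

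\smallskip
\emph{Step 3: retract, using $k$ relations.} Since distinct $N_v$ commute,
$$\sigma\big((g_v)_{v\in V}\big)=\prod_{v\in V}\delta_v(g_v)$$
defines a homomorphism $\sigma:G^n\to\G$, and $\pi\sigma={\rm id}$ by \eqref{e:support} and \eqref{e:copies}. As in the usual proof that a retract of a finitely presented group is finitely presented, impose the relations $z=\sigma\pi(z)$ for $z\in Z$. Now $\sigma$ is onto and still has $\pi$ as a left inverse, so $\pi:\G\to G^n$ is an isomorphism. This proves (a).

\smallskip
For (b), only Step 2 changes. Let $v\in V$. The surjection $p_v\pi:\G\to G$ kills $A_i^{1-v_i}$, so it maps $A_i^{v_i}$ onto $G$ for every $i$. By (A) it maps $N_v$ onto $G$. Choose preimages in $N_v$ of the generators $X$, and impose the relations $R$ on them. Doing this for all $v\in V$ costs $nl$ relations and gives homomorphisms $\delta_v:G\to N_v$ satisfying \eqref{e:copies}, which is what Step 3 needs.
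\end{proof}

To apply Theorem \ref{t:count} we need small generating sets. Those below are essentially the ones in \cite[Proposition 2.6]{B} and \cite[Theorem 4.4]{WW}; one argument handles both.

\begin{proposition}[Wiegold--Wilson]\label{p:gens}
Let $G$ be a finitely generated perfect group. Then
\begin{enumerate}
\item[(a)] $d(G^n)\le(1+\lceil\log_2n\rceil)\,d(G)$;
\item[(b)] $d(G^n)\le d(G)+1$ if some $g\in G$ has infinite order in all non-trivial quotients of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ generate $G$, with $|X|=d(G)$. Let $H\le G^n$ be generated by $\Delta(X)$ together with, in case (a), the elements $(x^{v_i})_{v\in V}$ for $x\in X$ and $1\le i\le m$, and, in case (b), the element $(g,g^2,\dots,g^n)$. Put $K_u=H\cap\ker p_u$.

For distinct $u,v\in V$, the subgroup $p_v(K_u)$ is normal in $p_v(H)=G$. It contains $p_v(h)p_u(h)^{-1}$ for every $h\in H$, since $h\,\Delta(p_u(h))^{-1}\in K_u$. Hence it contains $X$ in case (a), and $g^j$ for some $j\ne0$ in case (b). Either way $p_v(K_u)=G$. By (A), $p_v$ maps $\bigcap_{u\ne v}K_u$ onto $G$, which says that $H$ contains the factor labelled $v$. Thus $H=G^n$.
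\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Upper bounds.} For (1), use the usual presentation of $G^n$. For (2), (3) and (4), apply Theorem \ref{t:count} to the generating set of size $k=O(\log n)$ given by Proposition \ref{p:gens}(a). This yields $O((\log n)^3)$ relators if $H_2G=0$, and $O(n)$ otherwise. For (5), apply it to the generating set of size $k\le d(G)+1$ given by Proposition \ref{p:gens}(b), which yields $O(\log n)$ relators. In each case both bounds come from the same presentation.

\emph{Lower bounds.} These are routine, and for $\rho$ we argue as in \cite{B}. If $\G$ has a finite presentation with $r$ relators, then $H_2\G$ is a quotient of the second homology of the presentation complex, which is a subgroup of $\Z^r$. So $d(H_2\G)\le\rho(\G)$. The K\"unneth formula gives
$$H_2(G^n)\cong(H_2G)^n\oplus(H_1G\otimes H_1G)^{\binom n2},$$
and a non-zero finitely generated abelian group maps onto $\Z/p$ for some prime $p$. In case (1), therefore, $G^n$ maps onto $(\Z/p)^n$ and $H_2(G^n)$ maps onto $(\Z/p)^{\binom n2}$, whence $d(G^n)\ge n$ and $\rho(G^n)\ge\binom n2$. In case (2), $H_2(G^n)$ maps onto $(\Z/p)^n$, whence $\rho(G^n)\ge n$.

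In case (4), let $Q$ be a non-trivial finite quotient of $G$. The projections give $n$ distinct homomorphisms $G^n\to Q$, so $|Q|^{d(G^n)}\ge n$. Abelianising shows that a finite presentation of a perfect group cannot have fewer relators than generators. Hence $\rho(G^n)\ge d(G^n)\ge\log n/\log|Q|$.
\end{proof}

\section{Examples}

Theorem \ref{t:count} also improves the numerical estimates in \cite[Section 3]{B}.

\subsection{Groups without finite quotients}
The super-perfect groups $B_p$ of Bridson and Grunewald \cite{BG} have presentations with three generators and three relators, and they satisfy the hypothesis of Theorem \ref{t:main}(5); see \cite[Section 3.1]{B}. Taking $k\le4$ and $l=3$, we find that $B_p^n$ has a presentation with at most $4$ generators and at most $16\lceil\log_2n\rceil+7$ relators. The bound in \cite{B} is $24\lceil\log_2n\rceil-1$.

\subsection{The binary icosahedral group}
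The group ${\rm SL}(2,5)=\<s,t\mid (st)^2=s^3=t^5\>$ is super-perfect, and here $l=2$. Hall \cite{hall} showed that $A_5^n$ can be generated by two elements for $n\le19$ and by three for $n\le1668$. The same holds for ${\rm SL}(2,5)^n$, since it is a perfect central extension of $A_5^n$. Thus ${\rm SL}(2,5)^{16}$ has a presentation with $2$ generators and at most $20$ relators, and ${\rm SL}(2,5)^{1024}$ has one with $3$ generators and at most $95$ relators. The corresponding counts in \cite{B} are $36$ and $118$.

\end{document}
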